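# Certified anomaly detection and a proof of phase separation in the extended Bose-Hubbard chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how to prove that a region flagged by anomaly detection is a region of thermodynamic phase coexistence. The certificate consists of energy inequalities and needs neither a spectral gap nor a symmetry between the phases. We apply it to the one-dimensional extended Bose-Hubbard model, whose phase separation has so far been seen only numerically. At unit filling and sufficiently large nearest-neighbour repulsion $V$, we prove that the ground state phase separates for on-site repulsion $0<U<U_*$ and is a density-wave insulator for $U_*<U<4$. In units of the hopping, the threshold is $U_*=\frac4\pi\max_{0\le y\le1}\frac{\sin\pi y}{3-y}\approx0.51$. We also prove that every $V>0$ produces a first-order transition at small $U$, with a density jump of order $U^{-1/2}$. In both regimes the loss of a minimal autoencoder is an order parameter.

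***Introduction.*** Unsupervised learning is widely used to search phase diagrams [1–4]. Kottmann, Huembeli, Lewenstein and Acín [3] trained an autoencoder in one corner of the phase diagram of the extended Bose-Hubbard chain and read off the other phases from its loss. At unit filling, small $U$ and large $V$ they found an anomalous region, which they attributed to phase separation. Batrouni *et al.* had earlier seen this separation in quantum Monte Carlo, and noted that Gutzwiller mean-field theory misses it [5]. The most detailed study is Ref. [6]. All of this evidence is numerical, and a large loss does not by itself imply a phase transition.

Rigorous guarantees exist for supervised phase classification [7]. Recently, Liu, Preskill and Huang gave a certified discovery algorithm for general local Hamiltonians [8]. Their detection guarantee covers transitions whose finite-size gap is at least inverse polynomial, and they point out that some discontinuous transitions escape their probe.

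In this work we certify a discontinuous transition directly in the thermodynamic limit, with no assumption on the gap and no cutoff on the occupations. To our knowledge this is the first proof of phase separation in this model. It also gives the asymptotic location of the transition and the coexisting densities.

The standard rigorous tools do not apply here. Quantum Pirogov-Sinai theory [9] treats small perturbations of classical ground states, whereas our liquid is stabilized by hopping. Chessboard estimates [10] need reflection positivity, which is not available. We replace them by a variational bound, and then follow the Peierls and forbidden-gap strategy of Refs. [11,12]. The idea that a surface energy drives segregation comes from work on the Falicov-Kimball and asymmetric Hubbard models [13]. There, the heavy particles are a conserved species and the surface bound concerns free fermions. Here, heavily occupied sites can form and dissolve, and the liquid is interacting.

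***Anomaly Detection Method.*** The data are snapshots of the occupations $n_i$. We encode each occupation as a one-hot vector and use a linear autoencoder with bottleneck dimension $k$. Minimizing the squared error gives the projector onto the $k$ leading principal components [14], which here are the $k$ most frequent occupations in the training set. If these are $0,\dots,k-1$, the loss on site $i$ and on a window of $R$ sites is
$$a_i=\mathbf 1[n_i\ge k],\qquad \Lambda_R=\frac1R\sum_{i=0}^{R-1}a_i .$$

In a homogeneous phase, $\Lambda_R$ concentrates on one value as $R$ grows. We will show that in the anomalous region it stays concentrated near two separate values for arbitrarily large $R$.

***Certification Method.*** Consider a translation-invariant Hamiltonian $K$ on a ring of $L$ sites, with nonpositive off-diagonal elements in the occupation basis. Let $\psi>0$ be its translation-invariant ground state in a finite-dimensional sector, with energy $E=-pL+o(L)$. The Feynman-Kac formula turns $\psi$ into a stationary process of world lines in imaginary time.

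We divide space-time into cells $(i,t)=\{i\}\times[t\beta,(t+1)\beta]$, with $t\in\mathbb Z$. A set $A$ of sites is *sparse* if its points are at least 8 apart. We fix $r$ kinds of local *defects*, each of one of two forms.

- *Static.* The occupations of sites $i-2,\dots,i+2$ satisfy a given condition throughout the time slab. Suppose that, for every nonempty sparse $A$, we have $K+pL\ge\kappa|A|$ on the subspace where the condition holds at all $i\in A$. We then say the defect has cost $\kappa$ and weight $e^{-\kappa\beta}$.
- *Dynamic.* At least $J$ hops of a given kind cross the bond $(i,i+1)$ during the slab. Suppose that, for every nonempty sparse $A$, multiplying their amplitudes by $\lambda>1$ at all $i\in A$ gives an operator $\ge-pL-c_0|A|$. The defect then has weight $\lambda^{-J}e^{c_0\beta}$.

A cell $(i,t)$ is *bad* if a defect occurs at some $(j,t)$ with $|j-i|\le3$. Otherwise it is *good*. We write $0\leftrightarrow x$ if a nearest-neighbour path of good cells joins $(0,0)$ to $(x,0)$.

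**Lemma 1.** *Let all weights be at most $\eta<1$, and set $\varepsilon=14r\,\eta^{1/(56r)}$. In every weak limit $L\to\infty$, a finite set $B$ of cells is entirely bad with probability at most $\varepsilon^{|B|}$. Consequently, with a universal constant $C$,*
$$\mathbb P(0\not\leftrightarrow x)\le C\varepsilon\quad\text{for all }x.\tag{1}$$

*Proof.* Fix a finite number of slabs, one kind of defect, and a sparse set $A_t$ in each slab. For a static defect, the probability that it occurs on all the $A_t$ is the $\psi$-expectation of a product of operators $e^{-\beta(K_t-E)}$. Here $K_t$ is the compression of $K$ to the subspace specified by $A_t$. For a dynamic defect, Markov's inequality bounds the probability by the analogous product with enhanced hopping, times $\lambda^{-J\sum|A_t|}$. Taking operator norms gives $e^{o(L)}\eta^{\sum|A_t|}$ in both cases.

Now let $B'$ be any set of cells in these slabs, with sites in $[1,L-8]$. If all of them are bad, then at least $|B'|/(56r)$ share the kind of defect, its offset $j-i$, and the residue of $i$ modulo 8. There are at most $7r\,2^{|B'|}$ choices of subset, kind and offset. Hence
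$$\mathbb P_L(B'\text{ bad})\le e^{o(L)}\varepsilon^{|B'|}.$$

To remove the prefactor, take $n\propto L$ disjoint spatial translates of $B$, and let $X$ count those that are entirely bad. For $\alpha>0$, expanding over subsets of translates gives
$$\mathbb E(1+\alpha)^X\le e^{o(L)}(1+\alpha\varepsilon^{|B|})^n .$$
By Jensen's inequality and translation invariance, $\mathbb P_L(B\text{ bad})\log(1+\alpha)\le\alpha\varepsilon^{|B|}+o(1)$. Let $L\to\infty$ and then $\alpha\to0$.

The last step is Peierls' argument. If $0\not\leftrightarrow x$, then for some $s\ge1$ there is a set of $s$ bad cells, connected through edges or corners, within distance $s$ of an endpoint. There are at most $C_1^s$ such sets. Summing $(C_1\varepsilon)^s$ proves (1) when $C_1\varepsilon\le1/2$, and otherwise (1) is trivial. ∎

***Hamiltonian.*** With the hopping set to one, the model is
$$H=\sum_i h_i+\frac U2\sum_i n_i(n_i-1),\qquad h_i=VQ_i-T_i,$$
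where $Q_i=n_in_{i+1}$ and $T_i=b_i^\dagger b_{i+1}+b_{i+1}^\dagger b_i$. We write
$$K=H-\mu N=\sum_i\big[h_i+w(n_i)\big],\qquad w(n)=\tfrac U2n(n-1)-\mu n .$$

Let $e(\rho)$ be the limiting ground-state energy per site at filling $\rho$. Chains can be joined through an empty site at no energy cost, and $h_i$ is bounded below. The usual subadditivity argument [15] therefore shows that $e$ exists and is convex, and that the ground-state energy of $K$ per site is $-p(\mu)$, where $p(\mu)=\sup_\rho[\mu\rho-e(\rho)]$.

A first-order transition at $\mu_c$ means that the subdifferential $\partial p(\mu_c)=[\rho_-,\rho_+]$ has positive length. Then $e$ is exactly affine on this interval, and the fillings inside it are *phase separated*. This is the criterion $e''=0$ tested numerically in Refs. [3,6].

At fixed $N$, the ring has a unique, positive, translation-invariant ground state by the Perron-Frobenius theorem. A *ground state at filling $\rho$* means any weak limit of these with $N/L\to\rho$. Lemma 1 applies whenever $\rho\in\partial p(\mu)$.

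***Analytical Results.*** We begin with large $V$. Define
$$p_{\rm L}(\mu)=\max_{0\le y\le1}\frac{\mu y+\frac2\pi\sin\pi y}{1+y},\qquad g(\mu)=\max_{n\ge2}[-w(n)].$$
At $V=\infty$, $p_{\rm L}$ is the pressure of a hard-rod liquid, and $g/2$ is that of the best crystal $n,0,n,0,\dots$ with $n\ge2$. For $0<U<4$ they cross at a single point $\mu_*$. Put $\rho_{\rm L}=p_{\rm L}'(\mu_*)\le1/2$ and $n_*=\lceil\mu_*/U\rceil\ge2$. We call $U$ *generic* if $\mu_*/U$ is not an integer.

**Theorem 1.** *Let $0<U<4$. For all $V\ge V_0(U)$ there is a first-order transition. As $V\to\infty$,*
$$\mu_c\to\mu_*,\qquad\rho_-\to\rho_{\rm L},\qquad\liminf\rho_+\ge n_*/2 .$$
*For generic $U$ we have $\rho_+=n_*/2$ exactly, and the filling stays at this value on an interval of $\mu$ above $\mu_c$.*

*In particular, let*
$$U_*=\frac4\pi\max_{0\le y\le1}\frac{\sin\pi y}{3-y}.$$
*For $V\ge V_0(U)$, unit filling is phase separated if $0<U<U_*$. It is an incompressible density wave if $U_*<U<4$.*

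Taking $y=1/2$ gives $U_*\ge8/(5\pi)>1/2$. The line $U=1/2$ studied in Refs. [3,5,6] is therefore phase separated for all large $V$. On this line the formulas give $\mu_*\approx1.01$, $\rho_{\rm L}\approx0.35$ and $\rho_+=3/2$. Since the filling is pinned, the solid component at large $V$ is an insulator, unlike the supersolid reported at $V=4$.

The transition does not require large $V$. Let $p_0(V)$ be the pressure at $U=\mu=0$, and set $\Gamma=p_0-1/V$.

**Theorem 2.** *For every $V>0$ we have $0<\Gamma<\infty$, and for all $0<U\le U_0(V)$ there is a first-order transition. As $U\to0$,*
$$\mu_c\sim2\sqrt{\Gamma U},\qquad\rho_+\sim\sqrt{\Gamma/U},\qquad\rho_-\le C(V).$$
*Thus every fixed filling above $C(V)$ is phase separated for sufficiently small $U$.*

At $U=\mu=0$, products of coherent states have minimal energy $-1/V$ per site, and both uniform and staggered states attain it. The constant $\Gamma$ is the further energy gained through quantum fluctuations, so this transition is a fluctuation effect.

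Finally, the loss identifies the two phases in a single snapshot.

**Theorem 3.** *In Theorem 1 with generic $U$, take $k=2$ and $\epsilon=V^{-c}$. In Theorem 2, take $k=\lceil U^{-1/3}\rceil$ and $\epsilon=\exp(-cU^{-1/8})$. Let $Y=\max(a_0,a_1)$. At filling $\rho=(1-\theta)\rho_-+\theta\rho_+$ with $0\le\theta\le1$, we have $\langle Y\rangle=\theta+o(1)$. For all even $R$ and all $x$,*
$$\big\langle|\Lambda_R-Y/2|\big\rangle\le C\epsilon,\qquad\big|\langle a_0a_x\rangle-\langle a_0\rangle\mathbf 1[x\text{ even}]\big|\le C\epsilon .$$
*In the first regime, training on $O(\rho_0^{-2}\log(1/\delta))$ independent single-site samples at any fixed filling $0<\rho_0<\rho_{\rm L}$ yields this autoencoder with probability at least $1-\delta$, once $V$ is large.*

Here $c,C>0$ depend only on the coupling held fixed, and $o(1)$ refers to $V\to\infty$ or $U\to0$. A window thus has loss near $0$ or near $1/2$, with probabilities given by the lever rule. The second bound is long-range order of period two. The proofs are in the supplementary material (SM).

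***Conclusion.*** We have given a criterion that turns energy inequalities into a certificate of phase coexistence. With it we proved phase separation in the extended Bose-Hubbard chain, found its sharp large-$V$ boundary at unit filling, and showed that it occurs at high filling for every $V>0$.

We have not evaluated $V_0$ or $U_0$, so the particular point $(U,V)=(0.5,4)$ is not covered. We also do not prove algebraic decay of $\langle b_i^\dagger b_j\rangle$ in either component, and we do not address the continuous transitions of the model.

## Supplementary Material

***S1. Bond and chain inequalities.*** For $\alpha>0$, positivity of $(\alpha b_i^\dagger b_{i+1}-1)^\dagger(\alpha b_i^\dagger b_{i+1}-1)$ gives
$$T_i\le\alpha(n_i+1)n_{i+1}+1/\alpha.\tag{2}$$
The same holds with the two sites exchanged.

Split $T_i=T_i'+T_i''$, where $T_i''$ acts on states with $n_i+n_{i+1}\ge2$. We call these hops *collisional*. Then
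$$\|T'_i\|=1,\qquad\lambda T_i''\le\alpha Q_i+8\lambda^2/\alpha .\tag{3}$$
To see this, consider a collisional hop $(a,b)\to(a+1,b-1)$, with $Q=ab$ and $\tilde Q=(a+1)(b-1)$. Its squared amplitude is $(a+1)b\le Q+\tilde Q+1\le2(Q+\tilde Q)$. If $\phi,\tilde\phi$ are the moduli of the two wave-function coefficients, it contributes at most
$$2\sqrt2\,|\lambda|\big(Q^{1/2}+\tilde Q^{1/2}\big)\phi\tilde\phi\le\tfrac\alpha2\big(Q\phi^2+\tilde Q\tilde\phi^2\big)+\tfrac{4\lambda^2}\alpha\big(\phi^2+\tilde\phi^2\big).$$
Each configuration takes part in at most two such hops on the bond, which proves (3). In particular,
$$h_i\ge\tfrac V2Q_i-C_V,\qquad h_i\ge\tfrac V2Q_i+T_i-C_V,\qquad C_V=2+64/V.\tag{4}$$

Let $K_\ell$ be $K$ on an open chain of $\ell$ sites. For complex $z,z'$ define
$$K_\ell(z,z')=K_\ell+B_1(z)+B_\ell(z'),$$
$$B_j(z)=V|z|^2n_j-zb_j^\dagger-\bar zb_j+\tfrac12\big(\tfrac U2|z|^4-\mu|z|^2\big).$$
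Take any state of the chain and alternate copies of it with its mirror image. Separate the copies by single sites, alternately in the coherent states $z'$ and $z$. This trial state has energy $2\langle K_\ell(z,z')\rangle$ per $2(\ell+1)$ sites. Therefore
$$K_\ell(z,z')\ge-p(\ell+1),\qquad\text{and in particular}\qquad K_\ell\ge-p(\ell+1).\tag{5}$$
These bounds contain the exact pressure, so cutting the ring produces no error proportional to its length.

**Lemma 2.** *In a ground state at filling $\rho\in\partial p(\mu)$, the spatial average $\bar\rho=\lim_RR^{-1}\sum_{i=1}^Rn_i$ has mean $\rho$ and lies in $\partial p(\mu)$ almost surely. If $\rho$ is an endpoint of $\partial p(\mu)$, then $\bar\rho=\rho$ almost surely.*

*Proof.* On the ring, $\langle h_0+w(n_0)\rangle\to-p$, so (4) bounds $\langle n_0^2\rangle$. This gives tightness and uniform integrability. The ergodic theorem then gives $\bar\rho$, with mean $\rho$.

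The operator $K_R$ commutes with its particle number $N_R$. Applying (5) at $\mu$ and at $\mu'$ in each sector gives
$$K_R+p(\mu)(R+1)\ge\big[(\mu'-\mu)N_R-(p(\mu')-p(\mu))(R+1)\big]_+ .$$
As $L\to\infty$, the left side has expectation at most $p+C_V$. Divide by $R$ and use Fatou's lemma. Almost surely, $(\mu'-\mu)\bar\rho\le p(\mu')-p(\mu)$ for all rational $\mu'$, so $\bar\rho\in\partial p(\mu)$. ∎

***S2. Surface energy.*** The next lemma will show that (5) is strict at an open end, uniformly in $\ell$. A global phase rotation lets us take $z\ge0$.

**Lemma 3.** *Let $\ell\ge4$. Let $\phi\ge0$ be a normalized ground state of $K_\ell(0,z)$, or of its compression to $n_1\le1$. In this state put*
$$\gamma=\langle K_\ell(0,z)\rangle+p(\ell+1),\qquad q=\mathbb P(n_1\ge1),\qquad\tau=\langle T_1\rangle\ge0 .$$
*Let $n,n'$ be independent copies of $n_1$. Let $0\le f(n,n')\le\xi\le1/2$, with $f(0,n')=0$. Then*
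$$\gamma\ge p+\langle w(n_1)+h_1\rangle,\tag{6}$$
$$2\gamma\ge p-\frac{q\tau}{1-q^2}\qquad(q<1),\tag{7}$$
$$2\gamma\ge\mathbb E\big[f\sqrt n-Vf^2(n+n'-1)\big]-2\xi^2\tau .\tag{8}$$

*Proof.* For (6), apply (5) to sites $2,\dots,\ell$.

For (7), join $\phi$ to its mirror image at the open ends, with no site between them. Call this state $\Phi$, and let $\Pi$ project onto $n_{-1}n_1=0$. Then $\|\Pi\Phi\|^2=1-q^2$. Let $K'$ be the sum of the two chain Hamiltonians, and let $E'=2\gamma-p(2\ell+2)$. With $\chi=\mathbf 1[n_1\ge1]$, the eigenvalue equation gives
$$\langle\Pi\Phi,(K'-E')\Pi\Phi\rangle=-\langle\Pi\Phi,K'(1-\Pi)\Phi\rangle=2q\,\langle(1-\chi)\phi,T_1\chi\phi\rangle\le q\tau .$$
On the new bond the interaction vanishes, and the hopping energy is nonpositive because $\Pi\Phi\ge0$. By (5), the normalized state has energy at least $-p(2\ell+1)$. This proves (7).

For (8), insert an empty site between the two copies. On the three central sites apply the isometry
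$$|n',0,n\rangle\mapsto\sqrt{1-f^2}\,|n',0,n\rangle+f\,|n',1,n-1\rangle .$$
The on-site energy and the old interaction terms do not increase. The two new bonds add the interaction $V\mathbb E[f^2(n+n'-1)]$.

All amplitudes are nonnegative. So the hopping on the new bonds is at least $2\mathbb E[f\sqrt{1-f^2}\sqrt n]\ge\mathbb E[f\sqrt n]$, and the hopping on each adjacent old bond is at least $(1-\xi^2)\tau$. All other terms are unchanged. By (5) the total is at least $-p(2\ell+2)$, which proves (8). ∎

***S3. Liquid and solid cells.*** In each regime we will define *heavy* sites and prove the following alternative for every good cell $(i,t)$.

> (★) Either neither $i$ nor $i+1$ is heavy at any time in the slab (the cell is *liquid*), or there is $j\in\{i,i+1\}$ such that $j$ and $j\pm2$ are heavy throughout the slab while $j\pm1$ are never heavy (the cell is *solid*).

By (★), adjacent good cells have the same type and, if solid, the same heavy sublattice.

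We take joint weak limits of the defect indicators and the occupations at the times $t\beta$. Deterministic relations among finitely many of these variables survive the limit. Let $\mathrm{Liq}$ and $\mathrm{Sol}$ be the events that $(0,0)$ is good and liquid, or good and solid. For any event $F$,
$$\mathbb E[\bar\rho;F]=\lim_{R\to\infty}\frac1R\sum_{x=1}^R\mathbb E\Big[\frac{n_x+n_{x+1}}2;F\Big].\tag{9}$$
By (1) and the Cauchy-Schwarz inequality, restricting a term to the event $0\leftrightarrow x$ changes it by at most $C\sqrt{\varepsilon\langle n_0^2\rangle}$. On that event, cell $(x,0)$ has the type of cell $(0,0)$.

***S4. Proof of Theorem 1.*** Constants in this section depend only on $U$. A site is heavy if $n_i\ge2$, and $a_i=\mathbf 1[n_i\ge2]$.

*The limiting pressure.* Let $p(\mu,\zeta)$ be the pressure of $K-\zeta\sum a_i$. We claim that
$$\lim_{V\to\infty}p(\mu,\zeta)=\max\{p_{\rm L}(\mu),\,(g(\mu)+\zeta)/2\}.\tag{10}$$
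Let $E_\ell$ be the open-chain ground-state energy. Gluing and cutting give $-E_\ell/(\ell+1)\le p\le(C_V-E_\ell)/\ell$. For fixed $\ell$ only finitely many particle numbers compete, so $E_\ell$ converges to its value on the subspace where all $Q_i=0$. We may therefore set $V=\infty$ first.

On that subspace, heavy sites are frozen and have empty neighbours. The other particles are hard rods. Deleting one empty site per rod maps them to free fermions of filling $y=\rho/(1-\rho)$ [16], which gives the pressure $p_{\rm L}$. Assign to each heavy site and to each rod segment the empty site on its right. These units have energies at least $-(g+\zeta)$ on two sites and $-p_{\rm L}(\ell+1)$ on $\ell+1$ sites, respectively. This gives the upper bound in (10), and the two pure states attain it.

*The crossing.* The rod energy $-\frac2\pi(1-\rho)\sin\frac{\pi\rho}{1-\rho}$ is strictly convex on $[0,1/2]$. Hence $p_{\rm L}$ is differentiable, with slope at most $1/2$. The slopes of $g/2$ are at least 1.

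At $\mu=0$ we have $g/2<0<p_{\rm L}$. At $\mu=4$ we have $g/2\ge4-U/2>2=p_{\rm L}$, where we used $\sin\pi y\le\pi(1-y)$. So the crossing $\mu_*$ is unique and lies in $(0,4)$.

Expanding near $y=1$ shows that $p_{\rm L}(\mu)>\mu/2$ for $\mu<4$. Hence $g(\mu_*)>\mu_*=-w(1)$. Since $w(n+1)-w(n)=Un-\mu$, this forces $\mu_*>U$. The minimizers of $w$ at $\mu_*$ are $n_*$ and, for nongeneric $U$, also $n_*+1$. Call these occupations *optimal*.

Fix a small closed interval $I\subset(0,4)$ around $\mu_*$ and a constant $\Delta>0$ such that, on $I$, both $g-\mu\ge\Delta$ and $w(n)+g\ge\Delta$ for every nonoptimal $n\ge2$. For $\mu\in I$ and large $V$, Eqs. (4) and (5) give
$$g/2\le p\le C,\qquad\langle n_0^2\rangle\le C,\qquad\langle Q_0\rangle\le C/V .$$

*Surface energy.* We claim that, for large $V$ and all $\ell\ge4$,
$$K_\ell+p(\ell+1)\ge\sigma>0\quad\text{on the subspace }n_1\le1.\tag{11}$$
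Use Lemma 3 with $z=0$. We may assume $\gamma\le1$. Then (4) and (6) give $\tau\le C$ and $\langle Q_1\rangle\le C$. Because $n_1\le1$, the Cauchy-Schwarz inequality gives
$$\tau\le2\sqrt{(1-q)\langle n_1(n_2+1)\rangle}\le C\sqrt{1-q}.$$
The operator $VQ_1+w(n_2)+h_2$ commutes with $n_1$. It is at least $-C$ when $n_1=0$. By (2) with $\alpha=V/3$, it is at least $-3/V$ when $n_1=1$. Applying (5) to sites $3,\dots,\ell$ gives
$$\gamma\ge2p-\mu-3/V-C\sqrt{1-q}.$$
For $q$ near 1 this is at least $\Delta/2$. For $q$ near 0, Eq. (7) gives $\gamma\ge p/4$. In between, take $f=\xi\mathbf 1[n=1,n'=0]$ in (8). This gives $2\gamma\ge\xi q(1-q)-C\xi^2$, which is bounded away from zero for a small fixed $\xi$. This proves (11).

*Defects.* The dynamic defect is a single collisional hop. With $\lambda=\sqrt V$, Eq. (3) gives $VQ_i-T_i'-\lambda T_i''\ge-9$. Deleting the bonds in $A$ leaves open chains of total energy at least $-p(L+|A|)$. So we may take $c_0=9+p$.

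The static defects are:

1. $Q_i\ge1$;
2. $n_i\ge2$ and $n_{i+2}\le1$, and the mirror image of this condition;
3. $n_i\ge2$ with $n_i$ not optimal.

The first costs at least $V/2-C$, by (4) and the same deletion. For the other two, use (2) with $\alpha=V/3$ on two bonds. On the subspace $n_i\ge2$,
$$h_i+w(n_{i+1})+h_{i+1}\ge(2V/3-\mu)n_{i+1}-6/V\ge-6/V .$$
The same holds to the left of $i$. Remove the sites $i-1,i,i+1$ for all $i\in A$. The remaining chains have lengths $\ell_j\ge5$ with $\sum_j(\ell_j+1)=L-2|A|$. Since $2p\ge g$,
$$K+pL\ge\sum_{i\in A}\big[w(n_i)+g-12/V\big]+\sum_j\big[K_{\ell_j}+p(\ell_j+1)\big].$$
By (11), the second defect costs at least $\sigma-12/V$. By (5), the third costs at least $\Delta-12/V$. Taking $\beta$ to be a small multiple of $\log V$ gives $\varepsilon\le CV^{-c}$ in Lemma 1.

Only collisional hops can create or change a heavy occupation. So in a good cell a heavy site $j$ is frozen, and the sites $j\pm2$ keep their status. They must be heavy, since the second defect is absent. The sites $j\pm1$ are then frozen too, and they are empty since the first defect is absent. This proves (★). The heavy occupations are optimal since the third defect is absent.

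*Coexistence.* In a liquid cell, $n_x+n_{x+1}\le1+Q_x$. Thus (9) gives, uniformly for $\mu\in I$,
$$\mathbb E[\bar\rho;\mathrm{Liq}]\le\tfrac12\mathbb P(\mathrm{Liq})+o(1),$$
$$\tfrac{n_*}2\mathbb P(\mathrm{Sol})-o(1)\le\mathbb E[\bar\rho;\mathrm{Sol}]\le\tfrac{n_*+1}2\mathbb P(\mathrm{Sol})+o(1).\tag{12}$$
The remaining event has probability $o(1)$ and contributes $o(1)$ to $\mathbb E\bar\rho$.

Choose $\mu_c$ with $3/4\in\partial p(\mu_c)$. By (10) and convexity, $\mu_c\to\mu_*$. At filling $3/4$, Eq. (12) forces both $\mathrm{Liq}$ and $\mathrm{Sol}$ to have probability bounded away from zero. Lemma 2 then gives
$$\rho_-\le\tfrac12+o(1),\qquad\rho_+\ge\tfrac{n_*}2-o(1).$$
This is the first-order transition.

*The liquid density.* By the variational principle, $(\rho,\langle a_0\rangle)$ is a subgradient of $p(\mu,\zeta)$ at $(\mu_c,0)$ for each $\rho\in[\rho_-,\rho_+]$. By (10), its limit points as $V\to\infty$ lie in
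$$\operatorname{conv}\big(\{(\rho_{\rm L},0)\}\cup\{(n/2,1/2):n\text{ optimal}\}\big).\tag{13}$$
At $\rho=\rho_-$ we have $\bar\rho=\rho_-$ almost surely, so (12) gives $\mathbb P(\mathrm{Sol})=o(1)$. Hence $\langle a_0\rangle\to0$, and (13) gives $\rho_-\to\rho_{\rm L}$.

*The solid density.* Let $U$ be generic and $\mu\in I$. Let $\rho\ge\rho_+$ be an endpoint of $\partial p(\mu)$. Then $\bar\rho=\rho$ almost surely, and (12) gives $\mathbb P(\mathrm{Liq})=o(1)$. By (1), with positive probability the origin is solid and $0\leftrightarrow x$ for infinitely many $x>0$.

Follow such a path, placing cell $(i,t)$ on the bond $(i,i+1)$. No world line crosses a time step of the path. A space step is crossed by exactly as many world lines as in the perfect crystal $n_*,0,n_*,0,\dots$. Particle conservation therefore fixes $\sum_{i=1}^xn_i$ to its value in that crystal.

So $\bar\rho=n_*/2$ with positive probability, and hence $\rho=n_*/2$. This proves both $\rho_+=n_*/2$ and the plateau.

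*Unit filling.* We have $g(2U)/2=3U/2$. So $\mu_*>2U$ exactly when $p_{\rm L}(2U)>3U/2$, which rearranges to $U<U_*$. In that case $n_*\ge3$, and $\rho_-<1<\rho_+$ for large $V$.

If $U_*<U<4$, then $U<\mu_*<2U$. So $U$ is generic, $n_*=2$, and the plateau lies at filling one. Its period-two order follows from (1) and (★). ∎

***S5. Proof of Theorem 2.*** Constants in this section may depend on $V$ and on the parameter $\delta$ introduced below.

*Pressure bounds.* By (4), $p_0$ is finite. Take $U=\mu=0$ and $z=V^{-1/2}$. The product coherent state $|z,z\rangle$ has energy $-3/V$ for $K_2(z,z)$. Write $b_j=z+d_j$. The interaction contains $d_1^\dagger d_2^\dagger$, and no other term creates this pair. So the coherent state is not an eigenvector, and some state has lower energy. By (5), $\Gamma>0$.

Set $M=\mu/U+1/2$ and $G=UM^2/2$. Then
$$w(n)=u(n)-G,\qquad u(n)=G(n/M-1)^2 .$$
We consider $M>0$ and $G\in[\Gamma,4\Gamma]$. In this range $M$ is of order $U^{-1/2}$, $0<\mu\le C/M$, $p\le C$ and $\langle n_0^2\rangle\le CM^2$. Uniformly as $U\to0$,
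$$p\ge p_0-o(1),\qquad D:=2p-G-2/V\ge-o(1).\tag{14}$$
For the first bound, use in (5) a fixed finite-particle state that is nearly optimal at $U=\mu=0$. For the second, take $\ell=1$ and $z=z'=\sqrt{\mu/U}$, with the site in the coherent state $1/(Vz)$.

Since $e\ge-p_0$, we also have
$$p\le p_0+\mu\rho\quad\text{for }\rho\in\partial p(\mu).\tag{15}$$

*Surface energy.* Uniformly in $z$ and $\ell\ge4$,
$$K_\ell(0,z)+p(\ell+1)\ge\sigma>0 .\tag{16}$$
Indeed, if $\gamma\le1$, then $\tau\le C$ by (4) and (6). Small $q$ is handled by (7). Otherwise take $f=\xi\sqrt n/(n+n')$ for $n\ge1$. By symmetry, $\mathbb E[f\sqrt n]=\frac\xi2\mathbb P(n+n'>0)\ge\xi q/2$. So (8) gives $2\gamma\ge\xi q/2-(V+2\tau)\xi^2$, and a small fixed $\xi$ proves (16).

*Cutting at highly occupied sites.* Let $m_0\le m\le M^{1/4}$, with $m$ an integer and $m_0$ large. Call a side of site $i$ *large* if $n_{i\pm2}\ge m$, and *small* if $n_{i\pm2}\le2m$. Prescribe one of these two conditions for the left side and one for the right. Impose them, together with $n_i\ge m^2$, at all $i$ in a sparse set $A$.

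We claim that every normalized state in this subspace with $\langle K\rangle+pL\le|A|$ satisfies
$$\langle K\rangle+pL\ge\sum_{i\in A}\Big[D+\langle u(n_i)\rangle+\sum_{\text{large sides}}\frac{D+\langle u(n_{i\pm2})\rangle}2+\sigma\mathbf 1_{\rm small}-\frac C{\sqrt m}\Big].\tag{17}$$
Here $\mathbf 1_{\rm small}$ indicates that at least one side is prescribed to be small.

First remove the sites within distance 3 of $A$ and the bonds touching them. By (4) and (5), the removed bonds have $\sum\langle Q\rangle\le C|A|$, and the removed sites have $\sum\langle n\rangle\le CM|A|$. Hence
$$\sum_{i\in A}\langle n_{i\pm1}\rangle\le C|A|/m^2,\qquad\sum_{\text{large sides}}\langle n_{i\pm3}\rangle\le C|A|/m .\tag{18}$$

Next we bound the terms to the right of $i$. The left side is treated in the same way.

- We have $w(n_{i+1})\ge-\mu n_{i+1}$ and, by (2), $h_i\ge-1/V-Vn_{i+1}$.
- On a large side, also $h_{i+1}\ge-1/V-Vn_{i+1}$. We include half of $w(n_{i+2})$ with these terms.
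- On a small side, (2) with $\alpha=\sqrt m$ gives $h_{i+1}\ge-\sqrt m(2m+1)n_{i+1}-1/\sqrt m$.

By (18), up to a total error $C|A|/\sqrt m$, each $i$ contributes $\langle u(n_i)\rangle-G-2/V$. Each large side contributes a further $\frac12\langle u(n_{i\pm2})\rangle-G/2-1/V$.

What remains are the segments $[i+2,i'-2]$ between consecutive points $i,i'$ of $A$, with $w$ halved at each large end. At such an end $j$ we use the coherent-state substitution of Ref. [17], in the exact form
$$\int\frac{d^2z}\pi\,|z\rangle\langle z|_j\otimes B_{j+1}(z)=\tfrac12w(n_j)+h_j+Vn_{j+1}+Un_j+\tfrac{U-\mu}2 .$$
By the bounds above, the last three terms contribute at most $C|A|/m$ in total. Up to this error, a segment with $\nu$ large ends is an average of operators $K_\ell(z,z')$ with $\ell+1=i'-i-2-\nu$. At a small end the boundary parameter is zero.

By (5), each of these operators is at least $-p(\ell+1)$. By (16), it exceeds this by $\sigma$ if an end is small. The numbers $\ell+1$ add up to $L-2|A|$ minus the number of large sides. Summing all contributions proves (17).

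*Defects.* Fix $0<\delta\le1/10$. The dynamic defect is at least $m/2$ hops across a bond. With $\lambda=2$, Eqs. (4) and (5) give $c_0\le C$. The static defects are:

1. $Q_i\ge m$;
2. $n_i\ge m^2$ with prescribed sides, at least one of them small;
3. $n_i\ge m^2$ with both sides large, and $|n_j-M|\ge\delta M$ for a prescribed $j\in\{i,i\pm2\}$.

The first costs at least $Vm/2-C$. By (14) and (17), the others cost at least $\frac12\min(1,\sigma,\Gamma\delta^2/2)$ when $m_0$ is large and $U$ is small. Taking $\beta$ to be a small multiple of $m$ gives $\varepsilon\le Ce^{-cm}$.

Call a site heavy if $n_j\ge2m^2$. In a good cell $(i,t)$, the occupations of $i-2,\dots,i+3$ vary by less than $m$. Suppose $j\in\{i,i+1\}$ is heavy at some time. Then $n_j\ge m^2$ throughout the slab, and each side is either large throughout or small throughout.

The second defect is absent, so both sides are large. The third is absent, so $n_j$ and $n_{j\pm2}$ stay within $\delta M+m\le2\delta M$ of $M$. The first is absent, so $n_{j\pm1}$ vanishes at some time and stays below $m$. This proves (★).

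Until the last step, take $m=\lfloor M^{1/4}\rfloor$. Then (9) gives
$$\mathbb E[\bar\rho;\mathrm{Sol}^c]\le C\sqrt M,\qquad\Big|\tfrac2M\mathbb E[\bar\rho;\mathrm{Sol}]-\mathbb P(\mathrm{Sol})\Big|\le3\delta\,\mathbb P(\mathrm{Sol})+o(1).\tag{19}$$

Suppose that $D$ stays above a positive constant as $U\to0$. By (17), the condition "$n_i\ge m^2$ with both sides large" then has positive cost as well. Adding it to the list of defects excludes solid cells altogether. Thus
$$D\ge\text{const}>0\quad\Longrightarrow\quad\rho=o(M)\ \text{ for all }\rho\in\partial p(\mu).\tag{20}$$

*Coexistence.* Put $\rho_1=\frac15\sqrt{2\Gamma/U}$. At $G=\Gamma$, Eq. (14) gives $D\ge\Gamma-o(1)$, so the filling is below $\rho_1$ by (20). At $G=4\Gamma$, Eqs. (14) and (15) give $\mu\rho\ge\Gamma-o(1)$, so the filling is at least $(\frac54-o(1))\rho_1$. Hence $\rho_1\in\partial p(\mu_c)$ for some $\mu_c$ in our range, and there $M/10\le\rho_1\le M/5$.

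At filling $\rho_1$, Eq. (19) bounds $\mathbb P(\mathrm{Sol})$ away from 0 and 1. Lemma 2 then gives $\rho_-\le C\sqrt M$ and $\rho_+\ge M/3$. This is the first-order transition.

At filling $\rho_+$ we have $\bar\rho=\rho_+$ almost surely. So (19) gives $\mathbb P(\mathrm{Sol})\to1$ and $|2\rho_+/M-1|\le3\delta+o(1)$. Neither $\mu_c$ nor $\rho_+$ depends on $\delta$, so $\rho_+\sim M/2$.

By (14) and (20), $D\to0$ at $\mu_c$. By (14), and (15) with $\rho=\rho_-$, we also have $p\to p_0$. Therefore $G\to2\Gamma$, which gives the stated asymptotics of $\mu_c$ and $\rho_+$.

*The liquid density.* Take filling $\rho_-$ and $\delta=1/10$. Let $m$ range over $[m_0,M^{1/4}]$, using one subsequence of $L$ for all these values. For each $m$, Eqs. (1) and (9) give
$$\rho_-\mathbb P(\mathrm{Sol})=\mathbb E[\bar\rho;\mathrm{Sol}]\ge\tfrac M3\big(\mathbb P(\mathrm{Sol})-Ce^{-cm}\big).$$
Since $\rho_-\le M/6$, it follows that $\mathbb P(\mathrm{Sol})\le Ce^{-cm}$. Hence $\mathbb P(n_0\ge2m^2)\le Ce^{-cm}$.

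Sum these tail bounds over $m$. The occupations beyond the last threshold contribute at most $CMe^{-cM^{1/4}/2}$ to the mean, by the Cauchy-Schwarz inequality. Thus $\rho_-=\langle n_0\rangle\le C(V)$. ∎

***S6. Proof of Theorem 3.*** In a good cell, $a_i$ is the indicator that site $i$ is heavy. In the second regime this uses $m=\lfloor M^{1/4}\rfloor$ and $2m^2<k<M/2$.

On the event $0\leftrightarrow x$, property (★) gives
$$a_x+a_{x+1}=Y=\mathbf 1_{\rm Sol},\qquad a_0a_x=a_0\mathbf 1[x\text{ even}].$$
Both displayed bounds of the theorem now follow from (1).

In the first regime, (13) is a line segment, so $\langle a_0\rangle=\theta/2+o(1)$. Hence $\langle Y\rangle=\theta+o(1)$. In the second regime, the same conclusion follows from (19) on letting its parameter $\delta$ tend to zero.

It remains to treat training. Fix $0<\rho_0<\rho_{\rm L}$. As $V\to\infty$, the corresponding chemical potential stays bounded and stays away from $\mu_*$ on the left. There the limit (10) does not depend on small $\zeta$, so $\langle a_0\rangle\to0$. Since $\langle n_0^2\rangle$ is bounded, the probabilities of $n_0=0$, $n_0=1$ and $n_0\ge2$ tend to $1-\rho_0$, $\rho_0$ and $0$.

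By Hoeffding's inequality, the stated number of samples estimates all three probabilities to within $\rho_0/4$, with the stated confidence. The two most frequent occupations in the sample are then 0 and 1. ∎
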